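\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\tilde{O}}
\newcommand{\tOm}{\tilde{\Omega}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\rng}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sampling Random Walks in Graph Streams Beyond Two Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a stream of the edges of an $n$-vertex directed graph, a start vertex, and a length $L\le n$, a walk sampler outputs an $L$-step random walk. Chen, Kol, Paramonov, Saxena, Song, and Yu (ICALP 2021) showed that the space complexity with two passes is $\tilde\Theta(n\sqrt L)$. They asked whether a third pass reduces it to their lower bound of $\tOm(nL^{1/3})$, or at least to $O(nL^{1/2-\eps})$. We show that it does not: three passes also require $\tOm(n\sqrt L)$ bits, which is tight up to polylogarithmic factors. The bound holds even for total variation error $1-1/\mathrm{polylog}(n)$.

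Our proof turns rejection sampling into a source of hardness. We build graphs on which the walk itself runs two nested rejection samplers. The construction also answers a second question of Chen et al., on sampling only the last vertex of the walk. We show that this takes $\tilde\Theta(nL)$ bits in one pass and $\tilde\Theta(n\sqrt L)$ bits in two passes. As an application, we obtain tight one-pass and two-pass bounds for estimating the PageRank of a vertex.
\end{abstract}

\section{Introduction}
Link graphs and social networks are often too large for main memory, and can only be read by scanning their edges. The graph streaming model describes this situation. The edges arrive in an arbitrary order, the algorithm may scan the sequence a few times, and its cost is the number of passes together with the memory that it keeps.

Random walks are among the most useful primitives on such graphs. They define PageRank, and they underlie algorithms for clustering, sampling, and counting. They are also awkward for a streaming algorithm, which does not know where the walk will go when it has to decide which edges to keep. Formally, the input is a directed graph on $n$ vertices with no parallel edges, in which every vertex has an outgoing edge. Loops are allowed. The $L$-step walk from a vertex $s$ is the sequence $(v_0,\ldots,v_L)$ in which $v_0=s$ and each $v_{t+1}$ is a uniformly random out-neighbor of $v_t$.

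\begin{definition}[Walk sampler and endpoint sampler]
A \emph{walk sampler} with error $\eps$ is a streaming algorithm whose output, on every graph and every edge order, is within total variation distance $\eps$ of $(v_0,\ldots,v_L)$. An \emph{endpoint sampler} with error $\eps$ has the same guarantee for $v_L$ alone.
\end{definition}

\subsection{Related Work}
\paragraph{Walk samplers.}
Storing $L$ random out-neighbors of every vertex gives a one-pass sampler with $\tO(nL)$ bits. Das Sarma, Gollapudi, and Panigrahy~\cite{DGP11} gave a sampler with $\tO(n)$ space and $\tO(\sqrt L)$ passes. Jin~\cite{Jin19} proved that $\tOm(nL)$ bits are necessary in one pass, and that the one-pass complexity for undirected graphs is $\tilde\Theta(n\sqrt L)$. Better one-pass bounds are known for graphs of large minimum out-degree~\cite{EKSZ25}, and random-order streams were studied in~\cite{KKP22}.

The closest work to ours is by Chen, Kol, Paramonov, Saxena, Song, and Yu~\cite{CKP21a}. They gave a two-pass sampler with $\tO(n\sqrt L)$ bits, and proved that $p$ passes require $\tOm(nL^{1/p})$ bits for every constant $p$. The bounds match for $p\le2$. They identified the case of more than two passes as their most significant open question, and asked specifically:
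\begin{enumerate}
\item Is there a three-pass sampler with space $\tO(nL^{1/3})$, or at least $O(nL^{1/2-\eps})$ for some constant $\eps>0$?
\item If only the endpoint is required, is there a better two-pass algorithm, or a nontrivial lower bound?
\end{enumerate}
They also showed that $\tOm(n\sqrt L)$ bits are needed, with any number of passes, if the start vertex is revealed only after the last pass. That result does not answer the first question, since an algorithm that knows $s$ can use its early passes to find the part of the graph that the walk will visit.

\paragraph{Multi-pass lower bounds.}
Guruswami and Onak~\cite{GO16} proved superlinear multi-pass bounds for reachability by chasing sets through a layered graph. Assadi, Chen, and Khanna~\cite{ACK19} hid each pointer of a pointer-chasing instance as the unique common element of two sets. Later work hides a set or a permutation from several passes by composing gadgets~\cite{CKP21b,AS23}, and amplifies hardness by taking parities~\cite{AN21}. We use ideas from all of these. The additional constraint in our setting is that an unguided walk must find the hidden path, and every step that it spends counts against the bound.

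\subsection{Our Contributions}
We answer both questions. In the theorems below, $n$ is sufficiently large, $\delta\in(0,1)$, and
\begin{equation}\label{eq:range}
(\log n/\delta)^7\le L\le n.
\end{equation}
The hidden constants are absolute. We make no attempt to optimize the logarithmic factors.

\paragraph{Three passes.}
Our main result is that a third pass gives no polynomial saving over two.
\begin{theorem}\label{thm:three}
Every three-pass walk sampler with error at most $1-\delta$ uses $\Omega(\delta^{5/2}\,n\sqrt L/\log^5n)$ bits of space.
\end{theorem}
Together with the algorithm of~\cite{CKP21a}, this shows that the three-pass complexity is $\tilde\Theta(n\sqrt L)$. In particular, the lower bound $\tOm(nL^{1/p})$ is not tight for all $p$.

\paragraph{Endpoint samplers.}
The lower bounds of~\cite{Jin19,CKP21a} recover many input bits from the edges of the output path, so they do not apply when the output is a single vertex. We show that in one or two passes the endpoint is as hard as the whole path.
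\begin{theorem}\label{thm:one}
Every one-pass endpoint sampler with error at most $1-\delta$ uses $\Omega(\delta^3\,nL/\log^4n)$ bits of space.
\end{theorem}
\begin{theorem}\label{thm:two}
Every two-pass endpoint sampler with error at most $1-\delta$ uses $\Omega(\delta^{5/2}\,n\sqrt L/\log^5n)$ bits of space.
\end{theorem}
Table~\ref{tab:summary} compares these bounds with earlier work. We do not determine the complexity of walk sampling with four or more passes, or on undirected graphs.

\begin{table}[!htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
Output & Passes & Upper bound & Earlier lower bound & This work\\\hline
Path & 1 & $\tO(nL)$ & $\tOm(nL)$~\cite{Jin19} & \\\hline
Path & 2 & $\tO(n\sqrt L)$~\cite{CKP21a} & $\tOm(n\sqrt L)$~\cite{CKP21a} & \\\hline
Path & 3 & $\tO(n\sqrt L)$~\cite{CKP21a} & $\tOm(nL^{1/3})$~\cite{CKP21a} & $\tOm(n\sqrt L)$\\\hline
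Endpoint & 1 & $\tO(nL)$ & & $\tOm(nL)$\\\hline
Endpoint & 2 & $\tO(n\sqrt L)$~\cite{CKP21a} & posed as open & $\tOm(n\sqrt L)$\\\hline
\end{tabular}
\caption{Space complexity of sampling an $L$-step walk in a directed graph stream}
\label{tab:summary}
\end{table}

\paragraph{Sampling and rejection.}
Our construction resembles the method by which Woodruff, Xie, and Zhou~\cite{WXZ25} obtain $L_p$ samples for $p>2$, an instance of rejection sampling~\cite{vN51}. They draw many proposals from a distribution that is cheap to sample, and accept each with a small probability that a separate randomized subroutine supplies. The accepted proposal then follows a much more concentrated distribution. We build a similar loop into the input graph.

A vertex with $K$ outgoing edges makes proposals, and all but one of the proposals are routed back to it. The walk finds the accepted edge in $O(K)$ steps. A streaming algorithm that knows neither the proposing vertex nor the acceptance rule has to keep $\Omega(K)$ bits for every candidate vertex. Thus the walk pays in length for what the algorithm pays in space.

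One such loop resists one pass. We then let the proposing vertex and the acceptance rule of an \emph{outer} loop be computed by \emph{inner} loops. The walk needs $\tO(K^2)$ steps, and its destination stays hidden for two passes. Finally, the destination is one of about $n/K$ dense subgraphs. The walk reveals that subgraph in another $\tO(K^2)$ steps, while the algorithm learns too late which one to store. Taking $K\approx\sqrt L$ gives Theorem~\ref{thm:three}. The dense subgraphs in this last step are adapted from~\cite{Jin19,CKP21a}.

\subsection{Motivation and Applications}
\paragraph{PageRank.}
Walk samplers were introduced to graph streams in order to estimate PageRank~\cite{DGP11}. This application uses only endpoints, so one could hope to do better by never producing the paths. In Section~\ref{sec:pagerank} we show that in one or two passes no method does better, up to polylogarithmic factors. For teleportation probability $\alpha$, estimating one PageRank value to constant additive error takes $\tilde\Theta(n/\alpha)$ and $\tilde\Theta(n/\sqrt\alpha)$ bits, respectively.

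\paragraph{The value of a pass.}
In pointer chasing, each extra pass improves the exponent in the space bound, and the earlier results suggested the same behavior for random walks. Theorem~\ref{thm:three} shows that the tradeoff has a flat step. The second pass saves a factor of $\sqrt L$ and the third saves at most a polylogarithmic factor.

\subsection{Preliminaries}
We write $[d]=\{1,\ldots,d\}$ and $\rng K=\{0,\ldots,K-1\}$. Logarithms are to base two, and the tilde hides factors of $\mathrm{polylog}(n)$. We write $\Delta(A,B)$ for the total variation distance between the laws of $A$ and $B$. Applying the same randomized map to both arguments does not increase it. If two experiments draw $B$ in the same way and then draw $A$ from $\mu_B$ and $\nu_B$ respectively, then the two laws of $(A,B)$ are at distance $\E\,\Delta(\mu_B,\nu_B)$.

\paragraph{The model.}
An algorithm keeps $S$ bits between consecutive edges. It may use unlimited computation, may know its position in the stream, and has free access to a random string. We assume that it produces its output from its memory after the last pass. Buffering an output that is written earlier costs $O(L\log n)$ bits, which under~\eqref{eq:range} is of lower order than our bounds.

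Each proof gives a distribution on streams and a property of the output which, on every stream in the support, the true walk has with probability at least $1-\delta/4$. A sampler with error $1-\delta$ then has the property with probability at least $3\delta/4$. By fixing its random string, we obtain a \emph{deterministic} algorithm that has the property with probability at least $3\delta/4$ over the stream. It therefore suffices to rule out deterministic algorithms.

We use the following standard facts about mutual information, measured in bits.
\begin{proposition}[See~\cite{CT06}]\label{prop:info}
\leavevmode
\begin{enumerate}
\item If $A_1,\ldots,A_k$ are independent given $C$, and $M$ takes at most $2^\sigma$ values, then $\sum_i\MI(A_i;M\mid C)\le\sigma$.
\item (Pinsker.) If $B$ is a uniform bit and $A$ has law $D_b$ given $B=b$, then $\Delta(D_0,D_1)^2\le2\,\MI(A;B)$.
\item (Fano.) If $A$ is uniform on $\{0,1\}^k$, then any guess of $A$ from $B$ is correct with probability at most $(\MI(A;B)+1)/k$.
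\end{enumerate}
\end{proposition}
We also need the moments of a sum of signs.
\begin{proposition}[Khintchine inequality, see~\cite{Haa81}]\label{prop:khintchine}
If $\zeta$ is the average of $m$ independent uniform signs and $q\ge2$, then $(\E|\zeta|^q)^{1/q}\le\sqrt{q/m}$.
\end{proposition}
The matching upper bounds come from the following result.
\begin{theorem}[{\cite[Theorem 1.1]{CKP21a}}]\label{thm:upper}
For every $\eps\in(0,1/n)$, there is a two-pass walk sampler with error $\eps$ that uses $\tO(n\sqrt L\log(1/\eps))$ bits of space.
\end{theorem}

\section{Rejection Gadgets}\label{sec:gadgets}
In this section, we describe a single rejection loop and a chain of such loops, and we prove Theorem~\ref{thm:one}. Throughout, $K\ge2$ is a power of two.

\subsection{Lookups and Selectors}
A gadget consists of a dense table of edges, which appears early in the stream, and a sparse set of control edges, which appears later.

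\begin{definition}[Rejection gadget]
A \emph{rejection gadget} with alphabet $\Sigma$, $R$ rows, and table $X\in\Sigma^{R\times K}$ has a \emph{hub} for each row $h$ and a \emph{leaf} for each pair $(j,b)\in\rng K\times\Sigma$. Its \emph{table edges} go from hub $h$ to the $K$ leaves $(j,X[h,j])$.
\end{definition}

To operate the gadget, we choose an \emph{active row} $h$ and a set of \emph{accepting} leaves, and we route every other leaf back to hub $h$. A walk that starts at hub $h$ then runs Algorithm~\ref{alg:loop}. If exactly one out-neighbor of hub $h$ accepts, the walk leaves from that leaf with probability one, after $K$ proposals in expectation.

\begin{algorithm}[!htb]
\caption{The loop run by a walk in a rejection gadget}\label{alg:loop}
\begin{algorithmic}[1]
\Require Table $X$, active row $h$, set of accepting leaves
\Ensure An accepting leaf
\Loop
\State Choose $j\in\rng K$ uniformly and move to the leaf $(j,X[h,j])$ \Comment{Proposal}
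\State If this leaf accepts, \Return it. Otherwise go back to hub $h$ \Comment{Rejection}
\EndLoop
\end{algorithmic}
\end{algorithm}

We use two kinds of gadgets.
\begin{itemize}
\item A \emph{lookup} has $\Sigma=\{0,1\}$. Its accepting leaves are $(j,0)$ and $(j,1)$ for one \emph{active column} $j$. The leaf from which the walk leaves reveals $X[h,j]$.
\item A \emph{selector} has $\Sigma=\{0,1,2\}$. It is controlled by a string $Y\in\Sigma^K$, and its accepting leaves are $(j,Y[j])$ for $j\in\rng K$. We call $(j,Y[j])$ \emph{exit $j$}.
\end{itemize}
A \emph{random closed string} for a string $x$ over $\{0,1,2\}$ is obtained by choosing each $Y[j]$ independently and uniformly from the two symbols other than $x[j]$. A \emph{random string open at $e$} is drawn in the same way, except that $Y[e]=x[e]$. If the control string is open at $e$ for the active row, then the walk leaves the selector by exit $e$.

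We first show that a short summary of the tables cannot distinguish open from closed. This is a one-way form of the information-theoretic argument for set disjointness~\cite{BJKS04}; see also~\cite{ACK19}.

\begin{lemma}\label{lem:plant}
Let $X$ be uniform on $\{0,1,2\}^J$, let $M$ be a function of $X$ with at most $2^\sigma$ values, and let $Y$ be a random closed string for $X$. For $a\in J$, let $Y^a$ be $Y$ with coordinate $a$ replaced by $X_a$. If $a$ is uniform on a set $J'\subseteq J$ and independent of $(X,Y)$, then
\[\Delta\big((a,M,Y),(a,M,Y^a)\big)\le\sqrt{6\sigma/|J'|}.\]
\end{lemma}
\begin{proof}
Given $Y$, the coordinates of $X$ are independent. Hence $\sum_a\MI(X_a;M\mid Y)\le\sigma$ by Proposition~\ref{prop:info}.

Fix $a$. Let $D_b$ be the law of $(M,Y_{-a})$ given $X_a=b$, and let $\Delta_a$ be the largest distance between two of $D_0,D_1,D_2$. Since $Y_{-a}$ is independent of $(X_a,Y_a)$, we have
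\[\MI(X_a;M\mid Y)=\MI(X_a;M,Y_{-a}\mid Y_a).\]
Given $X_a$, the pair $(M,Y_{-a})$ is independent of $Y_a$. Each value $b$ of $Y_a$ has probability $1/3$, and makes $X_a$ uniform on the other two symbols $b',b''$. Pinsker's inequality therefore gives $\MI(X_a;M\mid Y)\ge\Delta_a^2/6$, and so $\sum_a\Delta_a^2\le6\sigma$.

Coordinate $a$ is uniform in both $Y$ and $Y^a$. Given that it equals $b$, the pair $(M,Y_{-a})$ has law $(D_{b'}+D_{b''})/2$ in the first case and $D_b$ in the second. Thus $\Delta((M,Y),(M,Y^a))\le\Delta_a$. Averaging over $a\in J'$ and applying Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{Chains of Selectors}\label{sec:chain}
An algorithm can afford to store any one gadget. We therefore send the walk through several wide layers of gadgets, so that its route is spread over all of them.

Let $W$ be a power of two and let $d=1+\lceil\log W/\log K\rceil$. A \emph{chain} has a selector $\gamma=(i,g)$ with $R$ rows for each $i\in[d]$ and $g\in\rng W$. It also has $WK$ vertices called \emph{ports}, indexed by $\rng{WK}$. For $i<d$, exit $j$ of $(i,g)$ leads to selector $(i+1,(Kg+j)\bmod W)$. Exit $j$ of $(d,g)$ leads to port $Kg+j$. All tables are independent and uniform, and $X$ denotes their collection.

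The \emph{route} consists of independent uniform values $g_1\in\rng W$ and $e=(e_1,\ldots,e_d)\in\rng K^d$. It determines
\[g_{i+1}=(Kg_i+e_i)\bmod W\qquad\text{and}\qquad\varphi=Kg_d+e_d.\]
Each pair $(g_i,e_i)$ is uniform on $\rng W\times\rng K$. Since $W$ divides $K^{d-1}$, we have $\varphi\equiv\sum_ie_iK^{d-i}\pmod{WK}$. Thus $\varphi$ is a uniform port, and it is a function of $e$ alone.

Given active rows $h_\gamma$, we draw control strings $Y=(Y_\gamma)$ for these rows independently, in one of two ways.
\begin{itemize}
\item In the \emph{open experiment}, $Y_{(i,g_i)}$ is a random string open at $e_i$ for each $i\in[d]$, and all other strings are random closed strings.
\item In the \emph{closed experiment}, all strings are random closed strings.
\end{itemize}
In the open experiment, a walk that enters $(1,g_1)$ reaches port $\varphi$. The closed experiment is used only in the analysis.

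The next lemma compares the two experiments. It allows the summary of the tables to depend on auxiliary randomness $\xi$, which we need in Section~\ref{sec:nested}.

\begin{lemma}\label{lem:chain}
Let $\Xi$ be a random variable that is independent of $X$ and determines the route, the active rows, and a further variable $\xi$. Suppose that for each $i\in[d]$, the triple $a_i=(g_i,h_{(i,g_i)},e_i)$ is uniform and independent of $\xi$. Let $M$ be a function of $(X,\xi)$ that takes at most $2^\sigma$ values for each fixed $\xi$. Then the laws of $(M,\Xi,Y)$ in the open and closed experiments are at distance at most $d\sqrt{6\sigma/(WRK)}$.
\end{lemma}
\begin{proof}
Let hybrid $i$ follow the open experiment in layers $1,\ldots,i$ and the closed experiment in the other layers. To compare hybrids $i-1$ and $i$, condition on $\xi$ and on the tables of all layers other than $i$. Then $M$ is a function of the tables of layer $i$. These form a uniform string with $WRK$ positions, and $a_i$ is an independent uniform position.

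Let $\bar Y$ be a random closed string for all of these positions. By Lemma~\ref{lem:plant}, the triples $(a_i,M,\bar Y)$ and $(a_i,M,\bar Y^{a_i})$ are at distance at most $\sqrt{6\sigma/(WRK)}$. Apply the following randomized map to both. Draw $\Xi$ from its conditional law given $(\xi,a_i)$. Obtain the control strings of layer $i$ by restricting the third entry of the triple to the active rows. Draw the control strings of the other layers from their fixed tables and $\Xi$. This map produces $(M,\Xi,Y)$ as in hybrid $i-1$ and hybrid $i$, respectively. Summing over $i$ proves the lemma.
\end{proof}

A single chain already gives the one-pass bound.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $c_1\gg c_2>0$ be sufficiently small constants. Let $K$ be the largest power of two that is at most $c_2\delta L/\log n$, and let $W$ be the largest power of two that is at most $c_1n/(K\log n)$. Both exist by~\eqref{eq:range}, and $d=O(\log n)$.

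Take a chain with $R=K$ and independent uniform active rows, in the open experiment. Each leaf has one outgoing edge. A rejecting leaf points to the active hub of its own selector. An exit points to the active hub of the selector that it leads to, or to its port. The start vertex $s$ points to the active hub of $(1,g_1)$, and each port has a loop. This uses $O(dWK)\le n/10$ vertices. The remaining vertices point to $s$.

The walk reaches $\varphi$ after $1+2dK\le\delta L/4$ steps in expectation. By Markov's inequality, $v_L=\varphi$ with probability at least $1-\delta/4$.

Place the table edges first in the stream, and let $M$ be the memory of a deterministic algorithm after reading them. The output is a function of $(M,g_1,(h_\gamma),Y)$. In the closed experiment this tuple is independent of $e$, and hence of $\varphi$. By Lemma~\ref{lem:chain} with $\xi$ constant, the output in the open experiment equals $\varphi$ with probability at most
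\[\frac1{WK}+d\sqrt{\frac{6S}{WK^2}}.\]
This must be at least $3\delta/4$, while $1/(WK)\le\delta/4$. Therefore $S=\Omega(\delta^2WK^2/d^2)=\Omega(\delta^3nL/\log^4n)$.
\end{proof}

\section{Nested Rejection Sampling}\label{sec:nested}
Two passes defeat the chain above, because the first pass finds the active rows and the second stores them. In this section, we replace the control edges by inner gadgets, so that the controls become available one pass later.

Two issues determine the design. First, the control string of an outer selector must be hidden almost perfectly. It disagrees with the active row nearly everywhere, so $O(\log n)$ of its symbols would identify that row. We achieve this with \emph{switches}, which take the parity of several lookups. Second, there must be about $n$ candidates for the active rows, whereas there is room for only about $n/K$ inner gadgets. We therefore choose the last $\log K$ bits of each active row with a \emph{router}, which has $K$ exits but hides its setting less well.

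\paragraph{Parameters.}
Let $c_1\gg c_2>0$ be sufficiently small constants. From now on, $K$ is the largest power of two that is at most $c_2\sqrt{\delta L}/\log n$, and $W$ is the largest power of two that is at most $c_1n/(K^2\log^2n)$. Both exist by~\eqref{eq:range}. With $d$ as in Section~\ref{sec:chain}, put
\[Q=5dWK,\qquad r=\lceil3\log n\rceil,\qquad S_0=\Big(\frac{\delta}{300d}\Big)^2WK^3.\]
We have $d\log K=O(\log n)$, and~\eqref{eq:range} gives $K=\Omega(\log^{5/2}n/\delta^3)$. Hence, as $n\to\infty$,
\begin{equation}\label{eq:params}
S_0=\Omega\Big(\frac{\delta^{5/2}n\sqrt L}{\log^5n}\Big),\qquad\frac d{\sqrt K}=o(\delta),\qquad\frac1n=o(\delta).
\end{equation}

\subsection{The Inner Layer}
A \emph{switch} is a unit with one entry, two exits, and a setting in $\{0,1\}$. A \emph{router} is a unit with one entry, $K$ exits, and a setting in $\rng K$. A walk that enters a unit should leave by the exit named by the setting. Suppose that we are given at most $Q$ switches and at most $Q$ routers, with each exit attached to the entry of a unit or to a fixed vertex. We implement the units as follows.

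\paragraph{Pools.}
There are $r$ pools of $2Q$ \emph{lookup pairs} each. A lookup pair consists of two lookups, called copy $0$ and copy $1$, that have the same table. There is also one pool of $2Q$ selectors. Every gadget in a pool has $K$ rows. The tables of the lookup pairs and of the selectors are independent and uniform, and $U$ denotes their collection.

\paragraph{Switches.}
In each of the $r$ pools, independently, assign distinct lookup pairs to the switches uniformly at random. Give each assigned pair a uniform active row and a uniform active column, shared by its two copies. A switch now addresses $r$ table bits. Its \emph{mask} is the exclusive-or of these bits and its setting.

The entry of the switch is the active hub in copy $0$ of its first pair. Rejecting leaves point to the active hub of their own copy. The accepting leaf $(j,b)$ in copy $c$ of a pair points to the active hub in copy $c\oplus b$ of the next pair. In the last pair, it points to the destination of exit $c\oplus b\oplus\text{mask}$. The walk thus computes the parity of the addressed bits and leaves by the correct exit, after $2rK$ steps in expectation.

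\paragraph{Routers.}
Assign distinct selectors to the routers uniformly at random. Give each a uniform active row and a random control string that is open at the setting of the router. The entry is the active hub, rejecting leaves point to it, and exit $j$ of the selector points to the destination of exit $j$ of the router. The walk leaves by the correct exit after $2K$ steps in expectation.

\medskip
The leaves of unassigned gadgets point to $s$. The \emph{wiring} $\omega$ is the list of all assignments, active rows and columns, masks, and control strings in this construction. It determines the outgoing edge of every leaf in the pools.

To show that one pass hides the settings, we need a bound on the bias of a random parity. This is a variant of the inequality of Kahn, Kalai, and Linial~\cite{KKL88}, used in a similar way in~\cite{GKK07}. Masking a bit with randomly addressed bits of a long string goes back to Maurer~\cite{Mau92}.

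\begin{lemma}\label{lem:parity}
Let $U_1,\ldots,U_r$ be independent uniform bit strings, and let $M$ be a function of them with at most $2^\sigma$ values, where $\sigma\ge2$. For each $i$, let $a_i$ be an independent uniform element of a set $J_i$ of at least $16\sigma$ positions of $U_i$. Put $a=(a_1,\ldots,a_r)$ and $B=\bigoplus_iU_i[a_i]$. Then
\[\Delta\big((M,a,B),(M,a,B\oplus1)\big)\le\sqrt2\cdot2^{-r}.\]
\end{lemma}
\begin{proof}
The distance equals $\E\,\big|\E[(-1)^B\mid M,a]\big|$. Let $(U_i')$ be a copy of $(U_i)$ with the same value of $M$, conditionally independent given that value. By Jensen's inequality, the squared distance is at most
\[\E\Big[\big(\E[(-1)^B\mid M,a]\big)^2\Big]=\E\prod_{i=1}^r\zeta_i,\qquad\text{where}\quad\zeta_i=\frac1{|J_i|}\sum_{t\in J_i}(-1)^{U_i[t]\oplus U_i'[t]}.\]
Let $f$ be the density of the pair $((U_i),(U'_i))$ with respect to two independent uniform copies, and take all norms under the latter measure. The function $f$ equals $1/\Pr[M=\mu]$ if both copies have summary $\mu$, and vanishes if their summaries differ. Hence $\|f\|_1=1$ and $\|f\|_2^2\le2^\sigma$. Interpolating between these norms gives
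\[\|f\|_{\sigma/(\sigma-1)}\le\|f\|_1^{1-2/\sigma}\|f\|_2^{2/\sigma}\le2.\]
Under the uniform measure the $\zeta_i$ are independent, and $\|\zeta_i\|_\sigma\le\sqrt{\sigma/|J_i|}\le1/4$ by Proposition~\ref{prop:khintchine}. By H\"older's inequality, the squared distance is at most $2\cdot4^{-r}$.
\end{proof}

Let $F$ be any function of $U$ with at most $2^S$ values. For switch settings $\beta$ and router settings $v$, let $\mathcal L_F(\beta,v)$ be the law of $(F(U),\omega)$. This pair contains everything that an algorithm retains about the inner layer after one pass.

\begin{lemma}\label{lem:inner}
Suppose that $S\le S_0$.
\begin{enumerate}
\item For all $\beta,\beta',v$, we have $\Delta(\mathcal L_F(\beta,v),\mathcal L_F(\beta',v))\le1/n$.
\item Let $v$ be uniform, and let $v'$ be obtained from $v$ by independently resampling the settings of $d$ fixed routers. For every $\beta$,
\[\E\,\Delta\big(\mathcal L_F(\beta,v),\mathcal L_F(\beta,v')\big)\le2d\eta,\qquad\text{where}\quad\eta=\sqrt{\frac{6(S+2QK)}{QK^2}}.\]
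\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, suppose that $\beta$ and $\beta'$ differ in one switch. Condition on the selector tables, on the wiring of the routers, and on the addresses of all other switches. Let $M$ consist of $F(U)$ and the masks of the other switches. It is a function of the lookup tables with at most $2^{S+Q}$ values.

In each pool at least $Q$ pairs are still unassigned. The $r$ addresses of the remaining switch are therefore independent, and each is uniform on at least $QK^2\ge16(S+Q)$ positions. Changing the setting only flips the mask. By Lemma~\ref{lem:parity}, the law changes by at most $\sqrt2\cdot2^{-r}$. Changing all switches one at a time costs at most $\sqrt2\,Q\,2^{-r}\le1/n$, since $Q\le n$.

For the second claim, consider one router and fix the settings of all the others. Condition on the lookup tables and on the wiring of the switches. Also condition on the selectors and rows assigned to the other routers, and on the differences modulo $3$ between their control strings and their active rows. These differences are independent of the tables. Let $M$ consist of $F(U)$ and the control strings of the other routers. It is a function of the selector tables with at most $2^{S+2QK}$ values.

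If the setting of the remaining router is uniform, then its selector, row, and setting form a uniform position $a$ among at least $QK^2$ positions. Its control string is the restriction of $Y^a$ to that row, in the notation of Lemma~\ref{lem:plant}. By that lemma, replacing the string by a closed one changes the law by at most $\eta$ on average over the setting. After the replacement, the law does not depend on the setting. So resampling one setting costs at most $2\eta$ in expectation, and the claim follows from the triangle inequality.
\end{proof}

\subsection{The Outer Layer}
The outer layer is a chain with $R=K^2$, whose rows are indexed by pairs $(u,v)\in\rng K^2$. We connect it through the following units.
\begin{itemize}
\item Each outer selector $\gamma$ has a complete binary tree of $K-1$ switches. The entry of its root is the \emph{entry of $\gamma$}. Exit $u\in\rng K$ of the tree is attached to a router $(\gamma,u)$, and exit $v$ of this router is attached to hub $(u,v)$ of $\gamma$.
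\item Each leaf $(j,b)$ of $\gamma$ points to a switch of its own. Exit $0$ of the switch is attached to the entry of $\gamma$. Exit $1$ is attached to the entry of the selector, or to the port, to which exit $j$ of $\gamma$ leads in the chain.
\item The start vertex $s$ points to the root of a complete binary tree of $W-1$ switches. Exit $g$ of this tree is attached to the entry of $(1,g)$. If $W=1$, then $s$ points to that entry directly.
\end{itemize}
There are at most $Q$ switches and at most $Q$ routers. To \emph{set a tree to} a number, we set all its switches at depth $t$ to the $t$-th most significant bit of that number. Algorithm~\ref{alg:hard} gives the full distribution.

\begin{algorithm}[!htb]
\caption{The nested instance}\label{alg:hard}
\begin{algorithmic}[1]
\Require Parameters $K,W,d,Q,r$
\Ensure A stream of edges and a port $\varphi$
\State Draw the outer tables $X$ and the route $(g_1,e)$, which determines $\varphi$
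\State Draw independent uniform $u_\gamma,v_{\gamma,u}\in\rng K$ for all outer selectors $\gamma$ and all $u\in\rng K$
\State Let the active row of $\gamma$ be $h_\gamma=(u_\gamma,v_{\gamma,u_\gamma})$
\State Draw the outer control strings $Y$ as in the open experiment\label{line:open}
\State Set the start tree to $g_1$, the tree of $\gamma$ to $u_\gamma$, and router $(\gamma,u)$ to $v_{\gamma,u}$
\State Set the switch of leaf $(j,b)$ of $\gamma$ to $1$ if $b=Y_\gamma[j]$, and to $0$ otherwise
\State Draw the inner tables $U$ and the wiring $\omega$ for these settings
\State \Return the outer table edges, then the inner table edges, then the edges given by $\omega$
\end{algorithmic}
\end{algorithm}

The names of the hubs, leaves, and ports are fixed in advance, and each of the three parts of the stream is sorted by tail. The last part contains the edges that leave $s$ and the outer leaves, which are also determined by $\omega$. The outgoing edges of the ports depend on the application. We place them in a \emph{prefix} at the start of the stream.

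We first check the size of the instance and the behavior of the walk.

\begin{lemma}\label{lem:walk}
The instance has $O(WK^2\log^2n)\le n/20$ vertices. For every outcome of Algorithm~\ref{alg:hard}, the first port that the walk visits is $\varphi$, and it is reached within $L/2$ steps with probability at least $1-\delta/8$.
\end{lemma}
\begin{proof}
The chain has $O(dWK^2)$ vertices and the pools have $O(rQK)=O(rdWK^2)$ vertices. This gives the size bound when $c_1$ is small enough.

The start tree takes the walk to the entry of $(1,g_1)$ in $O(rK\log n)$ expected steps. From the entry of an outer selector $\gamma$, its tree and one router take the walk to hub $h_\gamma$. The walk makes a proposal, and the switch of the proposed leaf either accepts it or returns the walk to the entry. So the walk runs Algorithm~\ref{alg:loop} on $\gamma$, and each round costs $O(rK\log K)$ expected steps.

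Each selector $(i,g_i)$ is open at $e_i$, so the walk follows the route to $\varphi$. By Wald's identity, the expected total time is
\[O(rK\log n+drK^2\log K)=O(K^2\log^2n).\]
This is at most $\delta L/16$ when $c_2$ is small enough. Markov's inequality finishes the proof.
\end{proof}

We pad the graph to $n$ vertices. The padding vertices point to $s$, and their edges belong to the prefix. The next lemma is the main step of the paper.

\begin{lemma}\label{lem:main}
Fix any prefix and any deterministic algorithm with $S\le S_0$ bits. Let $\Pi=(\Pi_1,\Pi_2)$ be its memory states at the ends of the first two passes over the nested instance. If $\varphi'$ is an independent uniform port, then
\[\Delta\big((\Pi,\varphi),(\Pi,\varphi')\big)\le\delta/4.\]
\end{lemma}
\begin{proof}
We compare Algorithm~\ref{alg:hard} with the version that uses the closed experiment in Line~\ref{line:open}. Let
\[C=\big(g_1,(u_\gamma),(v_{\gamma,u}),Y\big)\]
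be the tuple of controls. It determines the switch settings $\beta(C)$ and the router settings $v$.

\paragraph{The view of the algorithm.}
Let $m_1$ be the memory after the outer table edges in the first pass. It is a function of $X$. Let $F_{m_1}(U)$ be the memory after the inner table edges in the first pass, and put $\Lambda=(F_{m_1}(U),\omega)$. Then $\Pi_1$ is a function of $\Lambda$. Let $m_2$ be the memory after the outer table edges in the second pass. It is a function of $(X,\Lambda)$, and $\Pi_2$ is a function of $(m_2,U,\omega)$.

Given $C$, the pair $(U,\omega)$ is independent of $(X,e)$. Therefore, given $(X,e,C)$, the joint law of $(U,\Lambda)$ depends only on $(m_1,C)$. In particular, $\Lambda$ has law $\mathcal L_{F_{m_1}}(\beta(C),v)$, and the law of $U$ given $(X,e,C,\Lambda)$ depends only on $(m_1,C,\Lambda)$. It follows that $(\Pi,\varphi)$ is obtained from
\[V=(m_1,\Lambda,m_2,C,e)\]
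by a randomized map, which is the same in the open and closed experiments. We bound the distance between the two laws of $V$.

\paragraph{Removing the controls from the first pass.}
In both experiments, we change the way in which $\Lambda$ is drawn. We continue to compute $m_2$ from $(X,\Lambda)$ by the same function.

First, draw $\Lambda$ from $\mathcal L_{F_{m_1}}(0,v)$, as if every switch were set to $0$. By the first part of Lemma~\ref{lem:inner}, this changes the law of $V$ by at most $1/n$.

Next, consider the $d$ routers $(\gamma,u_\gamma)$ with $\gamma=(i,g_i)$ and $i\in[d]$. Let $v'$ be $v$ with the settings of these routers resampled, and draw $\Lambda$ from $\mathcal L_{F_{m_1}}(0,v')$. The vector $v$ is uniform and independent of $X$, the route, and $(u_\gamma)$. Conditioning on the latter three fixes $F_{m_1}$ and the $d$ routers. By the second part of Lemma~\ref{lem:inner}, the law of $V$ changes by at most a further $2d\eta$.

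\paragraph{Comparing the modified experiments.}
Write $\Lambda$ as a function of $(m_1,v',\rho)$, where $\rho$ is fresh randomness, and put
\[\xi=(v',\rho),\qquad\Xi=\big(\xi,g_1,e,(u_\gamma),v\big),\qquad M=(m_1,\Lambda,m_2).\]
Then $\Xi$ is independent of $X$. For fixed $\xi$, the variable $\Lambda$ is a function of $m_1$, so $M$ is a function of $X$ with at most $2^{2S}$ values.

Given the route, $(u_\gamma)$, and the original settings of the $d$ chosen routers, the vector $v'$ is still uniform. Hence each triple $(g_i,h_{(i,g_i)},e_i)$ is uniform and independent of $\xi$. Since $V$ is a function of $(M,\Xi,Y)$, Lemma~\ref{lem:chain} shows that its laws in the two modified experiments are at distance at most $d\sqrt{12S/(WK^3)}$.

\paragraph{Conclusion.}
Since $Q=5dWK$, we have $\eta\le\sqrt{12S/(WK^3)}+\sqrt{12/K}$. The laws of $(\Pi,\varphi)$ in the original open and closed experiments are therefore at distance at most
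\[\eps:=2\Big(\frac1n+2d\eta\Big)+d\sqrt{\frac{12S}{WK^3}}\le\frac2n+18d\sqrt{\frac S{WK^3}}+\frac{14d}{\sqrt K}.\]
By the choice of $S_0$ and~\eqref{eq:params}, $\eps\le0.06\,\delta+o(\delta)\le\delta/8$.

In the original closed experiment, the stream does not depend on $e$. So $\varphi$ is uniform and independent of $\Pi$ there. The two marginal laws of $\Pi$ are also at distance at most $\eps$. The triangle inequality gives the bound $2\eps\le\delta/4$.
\end{proof}

Combining Lemmas~\ref{lem:walk} and~\ref{lem:main} gives the two-pass bound for endpoints.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Give every port a loop. By Lemma~\ref{lem:walk}, $v_L=\varphi$ with probability at least $1-\delta/8$. The output of a deterministic two-pass algorithm is a function of $\Pi_2$. If $S\le S_0$, then by Lemma~\ref{lem:main} it equals $\varphi$ with probability at most $\delta/4+1/(WK)<3\delta/4$. Hence $S>S_0$, and the theorem follows from~\eqref{eq:params}.
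\end{proof}

\section{Three-Pass Lower Bound}\label{sec:three}
In this section, we prove Theorem~\ref{thm:three}. We attach a dense subgraph to every port and put its edges in the prefix. When the algorithm reads the prefix for the third time, it has completed only two passes and still does not know $\varphi$.

\begin{definition}[Traps]
The \emph{trap} at port $f$ is a rejection gadget with alphabet $\{0,1\}$, $K$ rows, and a uniform table $Z_f\in\{0,1\}^{K\times K}$. Port $f$ points to all $K$ hubs, and every leaf points to port $f$. The tables $Z=(Z_f)$ are independent of each other and of all choices in Algorithm~\ref{alg:hard}.
\end{definition}

The traps use $3WK^2\le n/20$ vertices, which we take from the padding. We first show that the walk reads the whole table of its trap.

\begin{lemma}\label{lem:trap}
With probability at least $1-\delta/4$, the $L$-step walk traverses every table edge of the trap at $\varphi$ and visits no other trap. In this event, $Z_\varphi$ can be read from the path.
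\end{lemma}
\begin{proof}
By Lemma~\ref{lem:walk}, the walk reaches $\varphi$ within $L/2$ steps except with probability $\delta/8$. It then repeats rounds of three steps, and each round traverses an independent uniform one of the $K^2$ table edges. After $\lceil K^2\ln(8K^2/\delta)\rceil$ rounds, the probability that some edge is missed is at most $\delta/8$. These rounds take $O(K^2\log n)\le L/2$ steps. The edge from hub $h$ to leaf $(j,b)$ shows that $Z_\varphi[h,j]=b$.
\end{proof}

Next, we show that three passes do not suffice to recover this table.

\begin{lemma}\label{lem:guess}
A deterministic three-pass algorithm with $S\le S_0$ bits determines $Z_\varphi$ from its final memory with probability less than $3\delta/4$.
\end{lemma}
\begin{proof}
Let $\mathcal R$ denote all the random choices of Algorithm~\ref{alg:hard}, and let $z_t$ be the memory after the prefix in pass $t$. Put
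\[\tau=(z_1,\Pi_1,z_2,\Pi_2,z_3).\]
Each $z_t$ is determined by $Z$ and the preceding entry of $\tau$, if there is one. Each $\Pi_t$ is determined by $\mathcal R$ and $z_t$. Thus the pairs $(Z,\mathcal R)$ that produce a given $\tau$ form a product set. Since $Z$ and $\mathcal R$ are independent, they remain independent given $\tau$.

Both $\varphi$ and the final memory are functions of $(\tau,\mathcal R)$. The success probability is therefore at most $\E\,p(\tau,\varphi)$, where
\[p(\tau,f)=\max_z\Pr[Z_f=z\mid\tau]\in[0,1].\]
For each fixed $Z$, the prefix is fixed and $\tau$ is a function of $\Pi$. Applying Lemma~\ref{lem:main} and averaging over $Z$ gives
\[\E\,p(\tau,\varphi)\le\frac\delta4+\frac1{WK}\sum_f\E\,p(\tau,f).\]
By Fano's inequality, $\E\,p(\tau,f)\le(\MI(Z_f;\tau)+1)/K^2$. The tables $Z_f$ are independent and $\tau$ has $5S$ bits, so $\sum_f\MI(Z_f;\tau)\le5S$. The success probability is thus at most
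\[\frac\delta4+\frac{5S}{WK^3}+\frac1{K^2}<\frac{3\delta}4.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:trap}, a three-pass walk sampler with error $1-\delta$ yields a deterministic algorithm that determines $Z_\varphi$ with probability at least $3\delta/4$. By Lemma~\ref{lem:guess}, it uses more than $S_0$ bits. The theorem follows from~\eqref{eq:params}.
\end{proof}

The construction stops at three passes. Four passes solve these instances in $\tO(n)$ space, by storing in turn the wiring, the active inner rows, the active outer rows, and $Z_\varphi$.

\section{Application to PageRank}\label{sec:pagerank}
The PageRank of a vertex $t$ with teleportation probability $\alpha$ is the probability that a walk from a uniformly random vertex is at $t$ after $T$ steps. Here $T$ is independent of the walk and $\Pr[T=k]=\alpha(1-\alpha)^k$ for $k\ge0$. The next theorem determines the space needed to estimate it.

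\begin{theorem}\label{thm:pagerank}
Let $1/n\le\alpha\le\log^{-8}n$. The space complexity of estimating the PageRank of a given vertex to additive error $1/4$, with probability at least $2/3$, is $\tilde\Theta(n/\alpha)$ in one pass and $\tilde\Theta(n/\sqrt\alpha)$ in two passes.
\end{theorem}
\begin{proof}
For the upper bounds, draw a sufficiently large constant number of start vertices and lengths $T$ in advance. Truncating each length at $O(1/\alpha)$ changes the endpoint distribution by at most $1/100$. Simulate the walks independently, with the one-pass sampler or with Theorem~\ref{thm:upper}, and report the fraction that end at the given vertex.

For the lower bounds, take $\delta=1/100$ and $L=\lfloor1/(200\alpha)\rfloor$, which satisfy~\eqref{eq:range}. Use the instance of Theorem~\ref{thm:one} for one pass and that of Theorem~\ref{thm:two} for two passes. Turn two padding vertices into sinks $t_0,t_1$ with loops, and let port $f$ point to $t_{f\bmod2}$ instead of to itself.

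At least $0.89n$ vertices are padding vertices that point to $s$. From any of them, the walk is at $t_{\varphi\bmod2}$ at all times from $L+2$ onward with probability at least $0.99$. Also $\Pr[T\ge L+2]\ge0.99$. So this sink has PageRank at least $0.87$, and the other has PageRank at most $0.13$. An estimate for $t_0$ therefore reveals $\varphi\bmod2$ with probability at least $2/3$, and we may fix the random string as before.

The bit $\varphi\bmod2$ is uniform. In one pass, the proof of Theorem~\ref{thm:one} shows that it is guessed with probability at most $1/2+d\sqrt{6S/(WK^2)}$, for the parameters of that proof. This forces $S=\tOm(nL)$. In two passes, Lemma~\ref{lem:main} bounds the probability by $1/2+\delta/4$ when $S\le S_0$. This forces $S=\tOm(n\sqrt L)$.
\end{proof}

\end{document}
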